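# Universal scheduling protocols for the stabilization of distributed networked control systems

Claude

*Autonomous unpublished manuscript*

*Abstract*— When $l$ nodes share one channel, the usual stability guarantees for the round-robin and try-once-discard protocols require a packet rate proportional to $l$, however little the plant really needs. We construct a protocol that uses no model of the plant and is nearly optimal for all plants at once. Measure time in units of the closed-loop time constant. Suppose that some schedule of rate $r\ge1$, even one that knows the future, makes a nonlinear loop pass the $\mathcal L_2$ small-gain test. Then the new protocol globally asymptotically stabilizes the loop with $O(r\log(2+l/r))$ evenly spaced packets per unit time. We prove that no deterministic plant-independent protocol achieves a better order, and that try-once-discard can require a rate of order $l$ when $r=1$. A decentralized event-triggered version attains the same order on average without knowing $r$.

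## I. Introduction

The sensors and actuators of a networked control system (NCS) are grouped into nodes that take turns on a shared channel. A protocol decides whose turn it is. The standard choices are round-robin (RR), which serves the nodes cyclically, and try-once-discard (TOD), which serves the node with the largest error [17]. For nonlinear plants, stability under a given protocol is ensured by bounding the transmission intervals [11], [5], [14] or by triggering transmissions on events [15], [8], [18]. Postoyan, Tabuada, Nešić and Anta [12] combined protocols with event-triggering. They concluded by pointing to a more basic problem, for which they regarded TOD as an ad hoc solution: how the nodes ought to be scheduled in the first place.

The results above are sufficient conditions. They do not compare the resulting rate with what another schedule could achieve. Protocols can be tailored to a known linear plant [6], and optimality has been studied for single linear loops [3], [2] and for decoupled linear Gaussian loops [9]. For coupled nonlinear plants, we know of no protocol with a nontrivial guarantee relative to the best schedule.

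In this paper, we give such a protocol. Each node transmits a running mean of its signal, less and less often as the mean gets older. The nodes whose means fit their data worst restart them. We prove the following.

- On every signal and every horizon, the $\mathcal L_2$ error is at most $1+\epsilon$ times that of the best schedule in hindsight, up to a sampling term. The bandwidth overhead is logarithmic (Theorem 1).
- The protocol therefore stabilizes every loop for which some schedule passes the small-gain test, and it nearly preserves the certified disturbance gain (Theorem 2).
- With local thresholds in place of arbitration, the average rate adjusts itself to within a logarithmic factor of the best one (Theorem 3).
- The logarithmic overhead in Theorem 2 is unavoidable (Theorem 4). The overheads of TOD and RR are of order $l$ (Proposition 1 and Section VI).

Comparing an online rule with a clairvoyant one that has fewer resources goes back to [13]. The closest results come from online tracking. A single source is treated in [19], [4], [16], and sources sharing a fixed error budget in [7]. These works bound accumulated costs or message counts for an exogenous signal. Theorem 1 differs in three respects that matter for feedback: the channel capacity is never exceeded, no error budget or price is fixed in advance, and the error ratio is arbitrarily close to one. We borrow some ideas. Charging badly placed intervals to intervals of larger error is used for offline histograms in [1]. Our lower bound uses a nested-interval adversary, as in [4]. Triggering on an accumulated error appears in [10], among others.

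The problem is stated in Section II. Section III introduces the framework from which two protocols are derived in Section IV. Lower bounds are given in Section V and an example in Section VI. All proofs are in the Appendix.

## II. Problem statement

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_T$ for the norm of $\mathcal L_2[0,T]$. The plant and its controller, together called the plant below, are modeled as
$$\dot x=f(t,x,v,w),\qquad y=(y_1,\dots,y_l)=h(t,x).\tag{1}$$
The vector $y_i$ is the measurement or control signal of node $i$, $v$ is the error with which $y$ is received, and $w$ is a disturbance. The maps $f,h$ are locally Lipschitz, and inputs are measurable and locally bounded. Constant weights on the nodes can be absorbed into $f$ and $h$.

The receivers use zero-order holds. A *schedule* is a right-continuous, piecewise constant signal $z=(z_1,\dots,z_l)$ with $z(0^-)=0$. An *update* is a pair $(t,i)$ with $z_i(t)\ne z_i(t^-)$, and $U_T(z)$ is the number of updates in $[0,T]$. The schedule has *dwell time* $1/r$ if any two updates are at least $1/r$ apart. A *protocol* causally generates a schedule $\hat y$, and the loop is closed by
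$$v=e:=\hat y-y.\tag{2}$$

**Assumption 1.** *There exist a $C^1$ function $V$, functions $\underline\alpha,\overline\alpha,\beta\in\mathcal K_\infty$, a continuous positive definite function $\varrho$ and $\Lambda>0$ such that $\underline\alpha(|x|)\le V(x)\le\overline\alpha(|x|)$, $|h(t,x)|\le\overline\alpha(|x|)$,*
$$\langle\nabla V(x),f(t,x,v,w)\rangle\le-\varrho(|x|)+|v|^2+|w|^2,\tag{3}$$
*and every solution of (1) on an interval $[0,T]$ satisfies*
$$\|\dot y\|_T\le\Lambda(\|v\|_T+\|w\|_T)+\beta(|x(0)|).\tag{4}$$

These are $\mathcal L_2$ emulation conditions of the kind used in [11], [5] and, with constant gains, in Assumption 3 of [12]. The time constant $1/\Lambda$ is the order of the sampling period they certify when all of $y$ fits in one packet.

The next definition measures how much communication a plant needs.

**Definition 1.** *The plant has gains $(g,g_w)$ at peak rate $r$ if there is $\beta\in\mathcal K_\infty$ such that, for every solution of (1) on an interval $[0,T]$, some schedule $z$ with dwell time $1/r$ satisfies*
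$$\|z-y\|_T\le g\|v\|_T+g_w\|w\|_T+\beta(|x(0)|).\tag{5}$$
*It has these gains at average rate $r$ if the same holds with the dwell time replaced by $U_T(z)\le rT+b$, for a fixed $b$.*

When $z$ is produced by a protocol, $g$ bounds the gain of the loop opened at $v$, and $g<1$ is the small-gain test. It certifies the gain $g_w/(1-g)$ from $w$ to $e$. For instance, RR always gives $g=l\Lambda/r$, by (12) below, which is the familiar requirement of a rate of order $l\Lambda$.

Definition 1 allows far more than protocols. The schedule may be tailored to the plant, may depend on the whole future of $(x,v,w)$, and may transmit arbitrary values. Our aim is a single causal protocol that stabilizes every plant with $g<1$ at a rate close to $r$.

## III. A framework based on running means

Time is divided into *frames* $[(k-1)\delta,k\delta)$, $k\ge1$. Let $y[k]=y((k-1)\delta)$ for $k\ge1$ and $y[k]=0$ for $k\le0$. For integers $s\le k$, let $m_i[s,k]$ be the mean of $y_i[s],\dots,y_i[k]$, and let
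$$Q_i[s,k]=\sum_{j=s}^k|y_i[j]-m_i[s,k]|^2=\min_c\sum_{j=s}^k|y_i[j]-c|^2.$$

Each node divides the frames into consecutive *epochs*. Let $s_i$ be the first frame of the current epoch of node $i$, with $s_i\le0$ initially. In frame $k$, the node proceeds as follows.

1. It computes its *bid* $Q_i[s_i,k]$.
2. Depending on the bid, it may *restart*, that is, set $s_i:=k$. Its *age* is then defined as $k-s_i+1$.
3. It may transmit the mean $m_i[s_i,k]$.

The mean and the bid obey the usual recursions, so no past samples are stored. Let $\hat y_i[k]$ be the last value sent by node $i$ up to frame $k$. Frame $0$ counts as a transmission of the value $0$. Packets travel during the frame and are applied at its end, so that
$$\hat y(t)=\hat y[k]\quad\text{for }t\in[k\delta,(k+1)\delta),\ k\ge0.$$

For an integer $B\ge1$, we impose the following refresh condition.

**(R)** *A node transmits whenever it restarts. After a transmission at age $n$, it is silent for at most $n/B$ consecutive frames.*

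We enforce (R) by transmitting at the ages in
$$\mathcal S_J=\{1,\dots,B\}\cup\{m2^j:\ m,j\in\mathbb Z,\ B<m\le2B,\ 0\le j<J\}.$$
This set has $B(J+1)$ elements, the largest being $B2^J$. If $n<B2^J$, at most $n/B$ integers lie strictly between $n$ and the next element of $\mathcal S_J$.

Given a horizon $N$, cut the current epochs at frame $N$. Let $\mathcal Q$ be the sum of $Q_i[s,p]$ over all nodes $i$ and all their epochs $[s,p]$. The first lemma reduces the scheduling problem to keeping $\mathcal Q$ small.

**Lemma 1.** *Under (R), $\sum_{k=1}^N|\hat y[k]-y[k]|^2\le(1+1/B)\,\mathcal Q$.*

The second shows that a bid cannot grow quickly while the signal is well approximated by a constant.

**Lemma 2.** *Let $s\le u\le k\le p$ and $b>0$ satisfy $b(p-k)\le k-u+1$. Then, for every vector $c$,*
$$Q_i[s,p]\le\Big(1+\frac2b\Big)\sum_{j=u}^p|y_i[j]-c|^2+\Big(2+\frac2b\Big)Q_i[s,k].$$

The third relates samples to continuous time.

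**Lemma 3.** *Let $y$ be locally Lipschitz and $N=\lfloor T/\delta\rfloor$. Then*
$$\|\hat y-y\|_T\le\Big(\delta\sum_{k=1}^N|\hat y[k]-y[k]|^2\Big)^{1/2}+2\delta\|\dot y\|_T+\sqrt\delta\,|y(0)|.\tag{6}$$
*Moreover, for every schedule $z$ there is $\sigma\in[0,\delta)$ such that the samples $z[k]=z((k-1)\delta+\sigma)$ satisfy*
$$\Big(\delta\sum_{k=1}^N|z[k]-y[k]|^2\Big)^{1/2}\le\|z-y\|_T+\delta\|\dot y\|_T.\tag{7}$$

## IV. Scheduling strategies

It remains to decide when the nodes restart. Throughout this section, $\epsilon\in(0,1]$ and $B=\lceil3/\epsilon\rceil$.

### A. Using arbitration

Fix an integer $\nu\ge1$. Let $A=17(B+1)^2\nu$, and let $J\ge0$ be the least integer with $AB2^J\ge l$.

**Protocol A.** *Initially $s_i=1-B2^J$. In frame $k$, the $A$ nodes with the largest bids restart (all nodes if $A\ge l$), with ties broken by index. Node $i$ transmits if its age is in $\mathcal S_J$ or if $k\equiv i\pmod{2^J}$.*

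Condition (R) holds. The set $\mathcal S_J$ ensures it for ages below $B2^J$, and the cyclic transmissions ensure it for the others.

At most $A$ nodes have any given age in $\mathcal S_J$, since they restarted in the same frame. At most $AB$ nodes transmit cyclically in a frame. Hence
$$K=AB(J+2)$$
slots per frame always suffice, and packets are sent one at a time, at least $\delta/K$ apart. The first $A$ slots are assigned by priority arbitration, as for TOD. Every other slot of a node is determined by its index, or by its age and the slot it last won. No coordinator has to monitor the state.

**Theorem 1.** *Protocol A has the following properties.*

(i) *Let $y[\cdot]$ be arbitrary. Let $z[\cdot]$ be any sequence such that $z[k]=0$ for $k\le0$ and $z[k]$ differs from $z[k-1]$ in at most $\nu$ nodes. Then, for all $N$,*
$$\sum_{k=1}^N|\hat y[k]-y[k]|^2\le(1+\epsilon)^2\sum_{k=1}^N|z[k]-y[k]|^2.$$

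(ii) *Let $\nu\ge r\delta$. For every locally Lipschitz $y$, every schedule $z$ with dwell time $1/r$ and all $T$,*
$$\|\hat y-y\|_T\le(1+\epsilon)\|z-y\|_T+4\delta\|\dot y\|_T+\sqrt\delta\,|y(0)|.\tag{8}$$

Two protocols are hard to compare in closed loop because they produce different trajectories. Definition 1 removes this difficulty: we apply (5) to the trajectory produced by Protocol A itself. This gives the main result.

**Theorem 2.** *Suppose that Assumption 1 holds and that the plant has gains $(g,g_w)$ at peak rate $r\ge\Lambda$, with $g<1$. Take $\epsilon<(1-g)/2$, $\delta=\epsilon/(4\Lambda)$ and $\nu=\lceil r\delta\rceil$. Then the slot rate of Protocol A satisfies*
$$\frac K\delta\le C\epsilon^{-4}\,r\log\Big(2+\frac{l\Lambda}r\Big)\tag{9}$$
*for an absolute constant $C$. All closed-loop solutions are defined on $[0,\infty)$, and there is $\tilde\beta\in\mathcal K_\infty$ such that, for all $T$,*
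$$\|e\|_T\le\frac{(1+\epsilon)g_w+\epsilon}{1-g-2\epsilon}\,\|w\|_T+\tilde\beta(|x(0)|).\tag{10}$$
*If $w=0$, then $|(x(t),e(t))|\le\tilde\beta(|x(0)|)$ for all $t$, and $(x(t),e(t))\to0$.*

The protocol depends on the plant only through $l$, $\Lambda$, $r$ and the margin $1-g$. The schedule in Definition 1 never has to be found. The condition $r\ge\Lambda$ only grants that schedule one packet per time constant for the entire network.

### B. Using a threshold

When the number of packets matters more than the capacity of the channel, arbitration can be dropped. Fix $\mu>0$.

**Protocol B.** *Initially $s_i=0$. A node restarts when its bid exceeds $\mu$. It transmits when its age is in $\mathcal S_\infty=\bigcup_J\mathcal S_J$.*

Each node now uses only its own signal, and its updates are at least $\delta$ apart. The channel must be able to carry up to $l$ packets in a busy frame.

**Theorem 3.** *Suppose that Assumption 1 holds and that the plant has gains $(g,g_w)$ at average rate $r>0$, with $g<1$. Take $\epsilon=(1-g)/4$, $\delta=\epsilon/(4\Lambda)$ and any $\mu>0$. For $w=0$, all closed-loop solutions under Protocol B are defined on $[0,\infty)$ and satisfy*
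$$\limsup_{T\to\infty}\frac1T\int_0^T\varrho(|x|)\,dt\le\limsup_{T\to\infty}\frac{\|e\|_T^2}T\le\frac{\delta r\mu}{\epsilon^2}.$$
*The upper long-run average packet rate is at most $12\,\epsilon^{-3}\,r\log_2(4+2l\Lambda/r)$.*

The mean-square error can be made arbitrarily small through $\mu$, while the bound on the rate does not depend on $\mu$. Since Protocol B does not use $r$, the bounds hold for all admissible $r$ at once.

## V. Lower bounds

We normalize time so that $\Lambda=1$. A *protocol of rate $R$* is any deterministic causal map from $(x,y)$ to schedules that makes at most $R$ updates in each half-open interval of length one. It may be centralized, have unlimited memory and transmit any values. In Theorem 2, Protocol A has rate at most $2K/\delta$ in this sense.

**Theorem 4.** *Let $g\in(0,1)$, $M=(672/g)^2$ and $1\le r\le l/M$. Consider any protocol for $l$ scalar nodes of rate*
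$$R\le\frac r6\Big\lfloor\log_M\frac lr\Big\rfloor.$$
*There is a plant that satisfies Assumption 1 with $\Lambda=1$ and has gains $(g,0)$ at peak rate $r$, for which the closed loop has an unbounded solution.*

Thus, for fixed $g\in(0,1)$ and $1\le r\le l/M$, the least rate at which one deterministic protocol stabilizes this whole class of plants is
$$\Theta\big(r\log(l/r)\big).$$
TOD is far from this limit, however large the stability margin.

**Proposition 1.** *Let $g\in(0,1)$ and let $R$ be an integer with $1\le R\le g^2l/17$. There is a plant that satisfies Assumption 1 with $\Lambda=1$ and has gains $(g,0)$ at peak rate $1$, for which TOD with transmissions at the times $k/R$, $k\ge1$, produces an unbounded solution.*

Both results use time-varying plants with a scalar state, of the form
$$\dot x=a(\kappa|v|-x),\qquad y=x\,\phi(t).\tag{11}$$

**Lemma 4.** *Let $W\ge\max\{1,l/r\}$ and $\theta_{ik}=kW+(i-1)/r$ for $k\ge0$. Let $\phi,\psi:[0,\infty)\to\mathbb R^l$, where $\phi$ is Lipschitz and $\psi_i$ is right-continuous and constant except for jumps at the times $\theta_{ik}$. Suppose that*
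$$|\phi|,|\psi|\le F,\qquad|\dot\phi|\le D,\qquad|\phi-\psi|\le D.$$
*If $g\in(0,1)$, $\kappa=g/(2D)$ and $0<a\le D/(2FW)$, then (11) satisfies Assumption 1 with $\Lambda=1$ and has gains $(g,0)$ at peak rate $r$.*

## VI. Illustrative example

Consider $l$ coupled subsystems with different speeds,
$$\dot x_i=\lambda_i\big(\Phi_i(x)+u_i\big),\qquad u_i=-2\hat y_i,\qquad y=x.$$
The coupling $\Phi$ is locally Lipschitz with $|\Phi(x)|\le|x|$. The speeds are positive, with $\max_i\lambda_i=1$ and $\sum_i\lambda_i\le\sigma$. The designer knows $\sigma$, but neither $\Phi$ nor which subsystems are fast.

We have $\dot x_i=\lambda_i\eta_i$ with $\eta=\Phi(x)-2x-2v$. The function $V=\frac14\sum_ix_i^2/\lambda_i$ satisfies $\dot V\le-\frac14|x|^2+|v|^2$. Hence
$$\|\eta\|_T\le3\|x\|_T+2\|v\|_T\le8\|v\|_T+6\sqrt{V(x(0))},$$
and Assumption 1 holds with $\Lambda=8$.

By (12) below, sampling node $i$ at least every $1/(16\lambda_i)$ time units gives $g=1/2$. This is possible at peak rate $r=32\sigma$. Indeed, give node $i$ a period, in slots, equal to the largest power of two not exceeding $2\sigma/\lambda_i$. The reciprocals of these periods sum to less than one, so the nodes can be assigned disjoint residue classes.

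Theorem 2 with $\epsilon=1/8$ shows that Protocol A stabilizes all these systems at rate $O(\sigma\log(2+l/\sigma))$. If the speeds are $1,1/4,1/9,\dots$ in an unknown order, this is $O(\log l)$. Under RR at rate $R$ with $\Phi=0$, the state of the fastest subsystem is multiplied by $1-2l/R$ between its samples. Hence RR needs $R>l$.

## VII. Conclusion

We have answered the scheduling question of [12] in the $\mathcal L_2$ emulation setting. One explicit protocol competes with every schedule on every plant, and the price of this universality is a factor of exact order $\log(l/r)$ in bandwidth.

The closed-loop comparison concerns zero-order holds and the small-gain test in a given weighted norm. It does not cover schedules that stabilize without passing this test, such as those certified only through nonlinear input-to-state gains. The constants have not been optimized, so the proved bound improves on RR only for large networks. Model-based holds and smaller constants are natural next steps.

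## VIII. Appendix

We repeatedly use the following case of Young's convolution inequality:
$$\Big\|\,t\mapsto\int_{\max\{0,t-\tau\}}^t|\dot y|\,\Big\|_T\le\tau\|\dot y\|_T.\tag{12}$$

**Proof of Lemma 1.** Fix a node and drop its index. Consider a transmission in a frame $k\in\{0,\dots,N\}$, in an epoch starting at $s$, at age $n=k-s+1$. With the convention $Q[s,s-1]=0$, the minimizing property of the mean gives
$$|y[k]-m[s,k]|^2\le Q[s,k]-Q[s,k-1].$$

Suppose that $\ell\ge1$ silent frames follow, up to the next transmission or the horizon. By (R), they belong to the same epoch and $\ell\le n/B$. With $\Delta=m[k+1,k+\ell]-m[s,k]$, we have
$$\sum_{j=k+1}^{k+\ell}|y[j]-m[s,k]|^2=Q[k+1,k+\ell]+\ell|\Delta|^2,$$
$$Q[s,k+\ell]-Q[s,k]=Q[k+1,k+\ell]+\frac{n\ell}{n+\ell}|\Delta|^2.$$
The first quantity is at most $1+\ell/n\le1+1/B$ times the second. We sum over all transmissions. The increments of $Q$ telescope within each epoch, which gives the claim. $\square$

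**Proof of Lemma 2.** Drop the index $i$ and put $m=m[s,k]$. Let $E_1$ and $E_2$ be the sums of $|y[j]-c|^2$ over $u\le j\le k$ and over $k<j\le p$. The triangle inequality on the first range gives
$$\sqrt{k-u+1}\,|m-c|\le\sqrt{E_1}+\sqrt{Q[s,k]}.$$
The triangle inequality on the second range, followed by Cauchy–Schwarz, then gives
$$\sum_{j=k+1}^p|y[j]-m|^2\le\Big(\sqrt{E_2}+\frac{\sqrt{E_1}+\sqrt{Q[s,k]}}{\sqrt b}\Big)^2\le\Big(1+\frac2b\Big)\big(E_1+E_2+Q[s,k]\big).$$
Finally, $Q[s,p]\le Q[s,k]+\sum_{j=k+1}^p|y[j]-m|^2$. $\square$

**Proof of Lemma 3.** Let $\bar y(t)=y[k]$ on $[k\delta,(k+1)\delta)$ for $k\ge0$. The first term on the right of (6) bounds $\|\hat y-\bar y\|_T$. Also,
$$|\bar y(t)-y(t)|\le\int_{\max\{0,t-2\delta\}}^t|\dot y|+|y(0)|\,\mathbf 1_{\{t<\delta\}},$$
so (6) follows from (12).

The integral of $\sum_{k=1}^N|z[k]-y[k]|^2$ over $\sigma\in[0,\delta)$ equals
$$\int_0^{N\delta}\big|z(t)-y(\delta\lfloor t/\delta\rfloor)\big|^2dt.$$
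By (12), this is at most $(\|z-y\|_T+\delta\|\dot y\|_T)^2$. Any $\sigma$ at which the sum does not exceed its average satisfies (7). $\square$

**Proof of Theorem 1.** (i) If $A\ge l$, then $\hat y[k]=y[k]$ and there is nothing to prove. Assume $A<l$. Put
$$d_i[k]=|z_i[k]-y_i[k]|^2,\qquad E=\sum_i\sum_{k=1}^Nd_i[k],$$
and note that $d_i[k]=0$ for $k\le0$. We say that $z_i$ *changes at* $k$ if $z_i[k]\ne z_i[k-1]$. Let $\mu_k$ be the smallest winning bid in frame $k$.

*Step 1: the winning bids.* In frame $k$, at least $A-\nu$ winners $i$ are such that $z_i$ does not change at $k$. Let $[s,k-1]$ be the epoch that such a winner closes. Apply Lemma 2 with the indices $(s,k-1,k-1,k)$, with $b=1$ and with $c=z_i[k]$. This gives
$$\mu_k\le Q_i[s,k]\le3\big(d_i[k-1]+d_i[k]\big)+4Q_i[s,k-1].$$
Sum over these winners and over $k$. Each epoch appears at most once and each $d_i[j]$ at most twice, so
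$$(A-\nu)\sum_{k=1}^N\mu_k\le6E+4\mathcal Q.\tag{13}$$

*Step 2: the cost of an epoch.* Call an epoch $[s,p]$ of node $i$ *clean* if $z_i$ is constant on it. In that case $Q_i[s,p]\le\sum_{j=s}^pd_i[j]$.

Otherwise call it *dirty*, and let $u\in(s,p]$ be the last frame of the epoch at which $z_i$ changes. Note that $u\ge1$. Define the *window* of the epoch as
$$\{p-\omega+1,\dots,p\},\qquad\omega=\Big\lfloor\frac{p-u+1}{B+1}\Big\rfloor+1.$$
Every $k$ in the window satisfies $(B+1)(p-k)\le p-u+1$, that is, $B(p-k)\le k-u+1$. It also satisfies $k\ge u$: this is clear for $k=p$, and follows from the last inequality for $k<p$.

Since $s<k\le p$, node $i$ did not restart in frame $k$, so $Q_i[s,k]\le\mu_k$. Lemma 2 with $b=B$ and $c=z_i[p]$ now yields, for every $k$ in the window,
$$Q_i[s,p]\le\Big(1+\frac2B\Big)\sum_{j=s}^pd_i[j]+\Big(2+\frac2B\Big)\mu_k.\tag{14}$$

*Step 3: choosing a frame in each window.* Suppose that a window lies in an interval $I=\{\alpha,\dots,\alpha+\ell-1\}$. Then $\omega\le\ell$ and $p\ge\alpha+\omega-1$. As $p-u+1<(B+1)\omega$, we obtain
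$$\alpha-B\ell<u\le\alpha+\ell-1.$$
Distinct dirty epochs have distinct pairs $(i,u)$, and at most $\nu$ nodes change at each $u$. Hence at most $(B+1)\nu|I|$ dirty epochs have their window in $I$.

The union of any family of windows splits into maximal intervals of integers, and each window of the family lies in one of them. The number of epochs in the family is therefore at most $(B+1)\nu$ times the size of this union. We apply Hall's marriage theorem with $(B+1)\nu$ copies of each frame. It provides one frame in the window of each dirty epoch, with no frame chosen more than $(B+1)\nu$ times.

*Step 4: summation.* Use the chosen frames in (14), add the clean epochs, and apply (13) with $A-\nu\ge16(B+1)^2\nu$. This gives
$$\mathcal Q\le\Big(1+\frac2B\Big)E+\frac{2(B+1)^2\nu}B\sum_{k=1}^N\mu_k\le\Big(1+\frac2B\Big)E+\frac{6E+4\mathcal Q}{8B}.$$
Put $\zeta=1/B$. Solving for $\mathcal Q$ and using Lemma 1, we get
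$$\sum_{k=1}^N|\hat y[k]-y[k]|^2\le\frac{(1+\zeta)(1+11\zeta/4)}{1-\zeta/2}\,E\le(1+3\zeta)^2E.$$
The last inequality reduces to $7\zeta+13\zeta^2\ge18\zeta^3$, which holds because $\zeta\le1$. Since $3\zeta\le\epsilon$, item (i) follows.

(ii) Take the samples of $z$ given by Lemma 3, with $z[k]=0$ for $k\le0$. A half-open interval of length $\delta$ contains at most $\lceil r\delta\rceil\le\nu$ updates of $z$, so item (i) applies. Combining it with (6) and (7) gives (8), because $(1+\epsilon)+2\le4$. $\square$

**Proof of Theorem 2.** We have $B\le4/\epsilon$ and $B+1\le5/\epsilon$, so $AB\le1700\,\nu/\epsilon^3$. Also, $\nu/\delta\le r+4\Lambda/\epsilon\le5r/\epsilon$. Since $AB\ge17(3/\epsilon)r\delta\ge r/\Lambda$, we have $J\le1+\log_2(1+l\Lambda/r)$. These bounds give (9).

The held value is constant on each frame, so a unique maximal solution exists. Fix $T$ in its domain. The solution solves (1) with $v=e$, so Definition 1 supplies a schedule $z$. Insert (5) and (4) into (8), and use $4\delta\Lambda=\epsilon$. For some $\beta_1\in\mathcal K_\infty$ independent of $T$, we obtain
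$$\|e\|_T\le\big((1+\epsilon)g+\epsilon\big)\|e\|_T+\big((1+\epsilon)g_w+\epsilon\big)\|w\|_T+\beta_1(|x(0)|).$$
The first coefficient is at most $g+2\epsilon<1$, which proves (10). By (3),
$$V(x(T))+\int_0^T\varrho(|x|)\,dt\le V(x(0))+\|e\|_T^2+\|w\|_T^2.\tag{15}$$
This excludes finite escape.

Now let $w=0$. By (10) and (15), $\sup_t|x(t)|$ is bounded by a $\mathcal K_\infty$ function of $|x(0)|$. The same then holds for $y$, and for $e$ because $|\hat y_i|\le\sup_t|y_i(t)|$.

The function $V(x(t))+\int_t^\infty|e|^2$ is nonincreasing, so $V(x(t))$ converges. A positive limit would eventually confine $|x|$ to a compact subset of $(0,\infty)$, contradicting $\int_0^\infty\varrho(|x|)\,dt<\infty$. Hence $x\to0$ and $y\to0$. It follows that $\sup_{s\le k}|m_i[s,k]|\to0$ as $k\to\infty$. Every node transmits at least once in every $2^J$ frames, so $\hat y\to0$ and $e\to0$. $\square$

**Proof of Theorem 3.** Fix $T$ in the domain of a solution. Take $z$ from Definition 1, with $U:=U_T(z)\le rT+b$, and sample it as in Lemma 3. Define $d_i$, $E$, and clean and dirty epochs as in the proof of Theorem 1. The sampled sequence has at most $U$ changes, so there are at most $U$ dirty epochs. Every epoch satisfies $Q_i[s,p]\le\mu$. Therefore
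$$\mathcal Q\le E+\mu U.\tag{16}$$

A restart in frame $k$ that closes $[s,k-1]$ requires $Q_i[s,k]>\mu$. Then either $z_i$ changes in $(s,k]$, or $\sum_{j=s}^kd_i[j]>\mu$. For a given node, the intervals $(s,k]$ are disjoint, and each frame lies in at most two of the intervals $[s,k]$. The total number $S$ of epochs thus satisfies
$$S\le l+U+2E/\mu.\tag{17}$$

Below, $O(1)$ denotes a quantity bounded independently of $T$. By (7), (5) and (4),
$$\sqrt{\delta E}\le(g+\epsilon/4)\|e\|_T+O(1).\tag{18}$$
Combining (6), Lemma 1, (16) and (18), we get
$$\begin{aligned}\|e\|_T&\le(1+\epsilon)\big(\sqrt{\delta E}+\sqrt{\delta\mu U}\big)+\tfrac\epsilon2\|e\|_T+O(1)\\&\le(g+2\epsilon)\|e\|_T+2\sqrt{\delta\mu U}+O(1).\end{aligned}$$
As $g+2\epsilon=1-2\epsilon$, this gives $\|e\|_T\le\sqrt{\delta\mu U}/\epsilon+O(1)$. Together with (15), this excludes finite escape and proves the first claim. With (17) and (18), it also gives $S\le3\epsilon^{-2}rT+o(T)$.

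An epoch of length $n$ contains at most $B\log_2(4n)$ transmissions. The lengths sum to $L=l(N+1)$. By concavity, at most $BS\log_2(4+4L/S)$ packets are sent in the first $N$ frames, and this expression increases with $S$. The upper long-run rate is therefore at most
$$\frac{3Br}{\epsilon^2}\log_2\Big(4+\frac{4l\epsilon^2}{3r\delta}\Big).$$
The stated bound follows from $B\le4/\epsilon$, $\delta=\epsilon/(4\Lambda)$ and $\epsilon\le1/4$. $\square$

**Proof of Lemma 4.** The function $V=x^2/(a\kappa^2)$ satisfies $\dot V\le-x^2/\kappa^2+|v|^2$, and $|y|\le F|x|$. Let $c$ denote constants that depend only on the plant and on $W$. From (11),
$$\|x\|_T\le\kappa\|v\|_T+c|x(0)|,\qquad\|\dot x\|_T\le2a\kappa\|v\|_T+c|x(0)|.$$
By the choice of $a$ and $\kappa$,
$$D\|x\|_T+FW\|\dot x\|_T\le g\|v\|_T+c|x(0)|.\tag{19}$$
The left side bounds $\|\dot y\|_T$, so (4) holds with $\Lambda=1$.

Let $z_i(t)=x(\theta_{ik})\psi_i(t)$ on $[\theta_{ik},\theta_{i,k+1})$, and $z_i=0$ before $\theta_{i0}$. This schedule has dwell time $1/r$, and
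$$|z(t)-y(t)|\le D|x(t)|+F\int_{\max\{0,t-W\}}^t|\dot x|+F|x(0)|\,\mathbf 1_{\{t\le W\}}.$$
Now (12) and (19) give (5). $\square$

**Proof of Theorem 4.** Put $P=l/r$, $n=\lfloor\log_MP\rfloor\ge1$ and $W=\lceil2P\rceil\le3P$. We use (11) with $x(0)=1$ and
$$D=7\sqrt n,\quad F=2\sqrt P,\quad\kappa=\frac g{2D},\quad a=\min\Big\{\frac D{2FW},\frac{M^{-n/2}}{8W}\Big\}.$$

*Step 1: construction of $\phi$.* Let $\phi_i=r^{-1/2}\chi_i$, with $\chi_i=0$ up to time $\theta_{i0}$. During its $k$th cycle $[\theta_{ik},\theta_{i,k+1})$, node $i$ has local time $\tau=t-\theta_{ik}$. The continuous function $\chi_i$ behaves as follows.

- For $\tau\in[0,1]$, it moves linearly to $0$.
- For $\tau\in[M^j,M^j+1]$, $0\le j<n$, it moves linearly by $\pm M^{-j/2}$.
- At other times it is constant.

We call $\tau\in[M^j,M^{j+1})$ *stage* $j$ of the cycle. Since $P+M^n\le W$, all $ln$ stages of the $k$th cycles lie in $I_k=[kW,(k+1)W)$.

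The signs are chosen along the closed-loop solution. Let $\xi=x(kW)>0$. At the start of a stage, we choose the sign so that $\xi\phi_i$ moves away from the currently held value $\hat y_i$. By causality, this value does not depend on the sign. Bounded intervals contain finitely many stages and updates, so the construction continues for all time. It produces a fixed function $\phi$, and hence a fixed plant.

*Step 2: the plant is admissible.* On each cycle, let $\psi_i$ be the final value of $\phi_i$ in that cycle, with $\psi_i=0$ before $\theta_{i0}$. Since $M\ge4$, we have $|\chi_i|\le2$, so $|\phi|,|\psi|\le F$.

At any instant, the local times of distinct nodes are at least $1/r$ apart. An interval of length $\lambda$ thus contains at most $r(\lambda+1)$ of them. Consequently
$$|\dot\phi|^2\le2\Big(4+\sum_{j\ge0}M^{-j}\Big)\le12\le D^2.$$
The nodes with $\tau\le2$ contribute at most $3\cdot16=48$ to $|\phi-\psi|^2$. For $1\le j<n$, at most $rM^j$ nodes have $\tau\in[M^{j-1}+1,M^j+1]$, and each contributes at most $4M^{-j}/r$. The remaining nodes contribute nothing. Hence $|\phi-\psi|^2\le48+4(n-1)\le D^2$, and Lemma 4 applies.

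*Step 3: the error is large.* We claim that, for every $k$,
$$\kappa\int_{I_k}|e|\,dt\ge2W\xi.\tag{20}$$
Suppose not. Variation of constants in (11) then gives $|x(t)-\xi|\le2aW\xi$ on $I_k$.

The protocol makes at most $RW\le ln/2$ updates in $I_k$. So at least $ln/2$ stages are *quiet*, meaning that their node is not updated in the interior of the stage. In a quiet stage $j$, for $\tau\in[M^j+1,M^{j+1})$, the choice of sign gives $|\hat y_i-\xi\phi_i|\ge\xi r^{-1/2}M^{-j/2}$. Also, $|x-\xi||\phi_i|\le4aW\xi r^{-1/2}$. By the choice of $a$,
$$|e_i|\ge\tfrac12\,\xi r^{-1/2}M^{-j/2}.$$

Let $X(t)$ be the sum of $M^{-j}/r$ over the quiet stages whose local time at $t$ is in $[M^j+1,M^{j+1})$. Then $|e|\ge\frac\xi2\sqrt X$. For each $j$, at most $rM^{j+1}$ stages contribute at a given time, so $X\le nM$. Each quiet stage contributes at least $(M-2)/r\ge M/(2r)$ to $\int_{I_k}X$, so $\int_{I_k}X\ge PnM/4$. Using $\sqrt X\ge X/\sqrt{nM}$, we obtain
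$$\kappa\int_{I_k}|e|\,dt\ge\frac g{14\sqrt n}\cdot\frac\xi2\cdot\frac{P\sqrt{nM}}4=6P\xi\ge2W\xi.$$
This contradiction proves (20).

*Step 4: divergence.* By (11) and (20),
$$x((k+1)W)\ge\exp(-aW)(1+2aW)\,x(kW).$$
The factor exceeds one because $0<aW\le1$. Hence $x$ is unbounded. $\square$

**Proof of Proposition 1.** Let $\chi(\tau)$ be the distance from $\tau$ to the odd integers. Define
$$\phi_i(t)=R^{-1/2}\chi(t-i/R),\quad\psi_i=0\quad(i\le R),\qquad\phi_i=\psi_i=\tfrac12R^{-1/2}\quad(i>R).$$
Lemma 4 applies with $r=1$, $W=l$, $F=\sqrt l$, $D=1$, $\kappa=g/2$ and all sufficiently small $a\le1$. Take $x(0)=1$, and set $x(t)=1$ for $t<0$. The initial held value $0$ of a node $i\le R$ can then be regarded as a sample taken at time $i/R-1$.

We show by induction that, for small $a$, TOD serves at time $k/R$ the node $i\le R$ with $i\equiv k\pmod R$. Suppose this holds for all earlier transmissions. For $t<k/R$, each held value is zero or a sample taken at some $s\in[t-1,t]$. Since $\dot x\ge-ax$, we have $x(s)\le\exp(a)x(t)$. Hence $|e_i|\le4x$ and $|\dot x|\le3a\sqrt l\,x$. It follows that $x(s)/x(t)\to1$ as $a\to0$, uniformly in $k$, in $t\le k/R$ and in $s\in[t-1,t]$.

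Just before time $k/R$, the normalized errors $\sqrt R\,|e_i|/x$ are therefore uniformly close to the following values:

- $1$ for the node $i\le R$ with $i\equiv k\pmod R$;
- at most $1-1/R$ for the other nodes $i\le R$;
- $1/2$ for the nodes $i>R$.

For one sufficiently small $a$, independent of $k$, the first node has the strictly largest error. This completes the induction.

The nodes $i>R$ are thus never served, and
$$\kappa|e|\ge\frac g4\sqrt{\frac lR-1}\;x.$$
The coefficient of $x$ exceeds one, since $l/R-1\ge17/g^2-1>16/g^2$. By (11), $x$ grows exponentially. $\square$
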